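# Impurity atoms in a dipolar two-soliton molecule as a universal quantum register

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study impurity atoms bound to a dipolar two-soliton molecule of $n$ bosons, starting from the many-body Schrödinger equation. Back-action, quantum fluctuations and free centre-of-mass motion are all retained. Under explicit stability and non-resonance conditions, the impurities behave as qubits with infidelity $O(1/n)$ for times that grow as a power of $n$. The molecule couples the qubits by an Ising interaction of order $1/n$, for which we derive a closed formula. A single oscillating uniform force then produces all one-qubit gates and controlled-$Z$ gates, each with infidelity $O(1/n)$. For any fixed number of qubits and any prescribed power of $n$ for the storage time, we prove that the conditions hold in a range of parameters of the Gaussian-kernel model.

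## I. INTRODUCTION

A qubit must keep its phase, admit arbitrary rotations, and be able to become entangled with other qubits. Atoms bound to matter-wave solitons have been proposed for this role [1], as have atoms shared between two wells [2]. Al-Marzoug, Baizakov, Al Khawaja and Bahlouli [3] combined these ideas. They placed one impurity in the double well formed by two antiphase dipolar solitons [4] and showed numerically that it oscillates as a two-level system.

In their model the condensate is a classical field on which the impurity does not act. The impurity therefore stays pure by construction, and decoherence and entanglement were left open. The control parameters varied in Ref. [3] also preserve parity, so they cannot mix the two qubit states.

Condensate-mediated phase gates were proposed by Klein and Fleischhauer within the Bogoliubov approximation [5] and developed in Refs. [6,7]. Derivations from a many-body Hamiltonian concern other settings. Lampart and Pickl [8] treat one impurity, more strongly coupled than here, in a homogeneous gas. Their error bound $Ce^{vt}n^{-1/4}$ reaches times of order $\log n$. A large-volume version is given in Ref. [9], and an interaction induced by an ideal Fermi gas is derived in Ref. [10]. The entangling gate below needs a time of order $n$. The molecule is also an untrapped excited state, with a continuum and a mode of negative energy, so energy conservation alone does not protect it.

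Here we extend the single mean-field qubit of Ref. [3] to a universal register, with many-body error bounds.

- Coherence persists up to times $n^{(r-2)/2}$ if no process involving at most $r$ quanta is resonant (Theorem 1).
- Any circuit of $s$ gates can be run with infidelity at most $Cs^2/n$ (Theorem 2).
- The hypotheses can be met for every $r$ and any fixed number of qubits (Theorem 3).

To our knowledge, no entangling gate for soliton-bound atoms has previously been derived from the many-body Hamiltonian with an error bound.

Several of our tools are established ones. Large-$n$ eigenfunction series around stable Hartree solutions go back to Maslov and Shvedov [11]; see Ref. [12] for ground states. We also use the excitation representation [13] in Dyson's non-unitary form [14], Wu's pair kernel [15], the coupled-cluster ansatz [16], an auxiliary centre-of-mass trap [17], and refocusing sequences from magnetic resonance [18].

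We first describe the quantum state of the molecule and construct the dressed impurity levels. We then control their dynamics, build the gates, and verify the hypotheses.

## II. THE MOLECULE AND ITS QUANTUM FLUCTUATIONS

### A. Model

Consider $n$ bosons at positions $x_k$ and $p$ distinguishable impurities at positions $y_\alpha$, all of unit mass:

$$
\begin{aligned}
H={}&-\frac12\sum_k\partial_{x_k}^2+\frac1n\sum_{k<l}W(x_k-x_l)-\frac12\sum_\alpha\partial_{y_\alpha}^2\\
&-\frac1n\sum_{\alpha,k}\gamma_\alpha\delta(y_\alpha-x_k)-\frac1n\sum_{\alpha<\beta}\gamma_{\alpha\beta}\delta(y_\alpha-y_\beta).
\end{aligned}\tag{1}
$$

Here $W=-q\delta-gR$, with $R(x)=e^{-x^2/2w^2}/(\sqrt{2\pi}\,w)$. For $p=1$ the mean-field equations are those of Ref. [3], with the norm absorbed into the couplings. The only control is a uniform force, which adds $-f(t)Y$ to $H$, where $Y=\sum_\alpha y_\alpha$. We put $\epsilon=n^{-1/2}$ and take $n$ large. Constants $C$ do not depend on $n$, on time, or on the qubit state.

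The centre of mass spreads freely, so the impurities must be located relative to the molecule. With $X=n^{-1}\sum_kx_k$, define

$$
\xi_\alpha=y_\alpha-X,\qquad x_k'=x_k+\frac{1}{n+p}\sum_\alpha\xi_\alpha .\tag{2}
$$

This transformation has unit Jacobian, and the mean of the $x_k'$ is the total centre of mass. Let $\varrho(t)$ be the reduced density matrix of the $\xi_\alpha$.

The operator $H-fY$ is the sum of a centre-of-mass part and an internal part. Adding

$$
\frac{\Omega^2}{2n}\Big(\sum_kx_k+Y\Big)^2\tag{3}
$$

therefore leaves $\varrho(t)$ exactly unchanged. From now on $H$ includes this auxiliary term.

### B. Bogoliubov modes

The molecule is a real, odd, normalized solution of

$$
L_-\psi=0,\qquad L_-=-\tfrac12\partial_x^2+W*\psi^2-\mu,\qquad \mu<0 .
$$

It is smooth and decays exponentially. Let $Q$ project onto $\psi^\perp$, and define on that space

$$
B=Q\,[\psi(x)W(x-x')\psi(x')]\,Q+\Omega^2|x\psi\rangle\langle x\psi|,\qquad
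A=L_-+B,\qquad L_+=L_-+2B .
$$

We use the following stability condition.

**(S)** Each of $L_\pm$ is invertible on $\psi^\perp$ and has exactly one negative eigenvalue. There are real even functions $u,v\perp\psi$ and a number $0<\omega<|\mu|$ such that
$$L_+u=-\omega v,\qquad L_-v=-\omega u,\qquad \langle u,v\rangle=1 .$$

This mode transfers atoms between the two solitons and has energy $-\omega$. Let $\Sigma$ consist of $-\omega$ and the positive square roots of the rest of the spectrum of $L_-L_+$, counted with multiplicity. Lemma 2 will show that $\Sigma$ is real. It contains the continuum $[|\mu|,\infty)$.

Translation invariance gives $L_-(x\psi)=-\psi'$ and $L_+\psi'=-\Omega^2x\psi$. Thus $\psi'$ is a positive-energy mode of frequency $\Omega$. Its $L_+$-orthogonal complement is $(x\psi)^\perp$, which is invariant under $L_-L_+$ and on which $\Omega$ drops out. Neither (S) nor the other frequencies depend on $\Omega>0$. We choose $\Omega=|\mu|$, so that the auxiliary mode adds no new point to $\Sigma$.

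Write $\mathcal D^\pm$ for the functions that remain in the Sobolev space $H^{\pm1}$ after multiplication by any polynomial.

**Lemma 1.** Let $T=-\frac12\nabla^2+V$ be invertible on $L^2(\mathbb R^d)$, with $V$ a bounded operator. Then $T^{-1}$ maps $H^{-1}$ to $H^1$. It preserves rapid decay in any coordinate whose repeated commutators with $V$ are bounded.

*Proof.* With $T_0=1-\frac12\nabla^2$ and $V'=V-1$,
$$T^{-1}=T_0^{-1}-T_0^{-1}V'T_0^{-1}+T_0^{-1}V'T^{-1}V'T_0^{-1}.$$
This gives the first claim. For such a coordinate $x$, the family $e^{-ikx}Te^{ikx}:H^1\to H^{-1}$ is smooth in $k$, and hence so is its inverse. Differentiating at $k=0$ bounds all repeated commutators of $x$ with $T^{-1}$. ∎

When applying this lemma, we extend operators on $\psi^\perp$ by a large constant on $\psi$.

**Lemma 2.** Under (S) there is a real symmetric kernel $K\in\mathcal D^+$ on $\psi^\perp$, with operator norm $\|K\|<1$, such that

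$$
(1+K)L_+(1+K)=(1-K)L_-(1-K).\tag{4}
$$

The operator $D=A+KB$ is similar to a self-adjoint operator and has spectrum $\Sigma$.

*Proof.* Put
$$\tilde L_+=L_++2\omega|v\rangle\langle v|,\qquad \tilde L_-=L_-+2\omega|u\rangle\langle u|,$$
and define $\tilde A,\tilde B,\tilde D$ accordingly. This reverses the sign of $L_+$ on $u$ and leaves it unchanged on the $L_+$-orthogonal complement $v^\perp$. The same holds for $L_-$ with $u$ and $v$ exchanged. Both new operators are therefore strictly positive, and $c\tilde L_-\le\tilde L_+\le c^{-1}\tilde L_-$ for some $c>0$. Direct multiplication gives $\tilde L_-\tilde L_+=L_-L_+$.

With tildes, Eq. (4) is equivalent to

$$
\tilde AK+K\tilde A+\tilde B+K\tilde BK=0.\tag{5}
$$

Compress the operators to increasing finite-dimensional subspaces whose union is dense in $H^1\cap\psi^\perp$. On each, Eq. (5) is solved by $K=(1-M)(1+M)^{-1}$, where $M$ is the positive solution of $M\tilde L_-M=\tilde L_+$. Testing this relation on eigenvectors of $M$ gives $c^{1/2}\le M\le c^{-1/2}$. Hence $\|K\|$ stays uniformly below one.

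Multiplying Eq. (5) by $K$ and taking the trace gives $2\operatorname{Tr}K\tilde AK=-\operatorname{Tr}\tilde B(K+K^3)$. It follows that
$$\|\tilde A^{1/2}K\|_{\rm HS}\le\|\tilde B\tilde A^{-1/2}\|_{\rm HS}.$$
The right side is finite because $\psi^2(1-\partial_x^2)^{-1/2}$ is Hilbert–Schmidt in one dimension. A subsequence of the kernels therefore converges weakly in $H^1(\mathbb R^2)$. Since $\tilde B:H^1\to L^2$ is compact, the limit solves Eq. (5).

Equation (4), with or without tildes, implies the corresponding version of

$$
D(1\mp K)=(1\pm K)L_\pm .\tag{6}
$$

In particular, $1\pm K$ are bijections of $H^2\cap\psi^\perp$. With $\Gamma=1-K^2$,
$$\mathcal E=\Gamma^{-1/2}\tilde D\,\Gamma^{1/2}=\Gamma^{-1/2}(1+K)\tilde L_+(1+K)\Gamma^{-1/2}$$
is self-adjoint and strictly positive. Equation (6) also shows that $\tilde D^2$ is similar to $L_-L_+$.

By Eq. (6), $\tilde D$ multiplies the vector $(1-K)u-(1+K)v$ by $-\omega$. That vector must therefore vanish. Consequently the two rank-one additions cancel in Eq. (4), which also holds without tildes.

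Set $\chi=\Gamma^{-1/2}(1-K)u$. Then $\|\chi\|^2=\langle u,v\rangle=1$ and $\mathcal E\chi=\omega\chi$. Moreover,
$$\Gamma^{-1/2}D\,\Gamma^{1/2}=\mathcal E-2\omega|\chi\rangle\langle\chi| .$$
This proves the statement about $D$.

Finally, $(-\frac12\partial_x^2+|\mu|\pm\omega)(u\pm v)$ decays rapidly, so $u$ and $v$ do too. Equation (5) reads $(\tilde A_1+\tilde D_2)K=-\tilde B$, where the subscripts indicate the variable acted on. The operator on the left has strictly positive spectrum. Lemma 1 gives rapid decay of $K$ in the first variable, and symmetry gives it in the second. ∎

### C. Exact expansion of the Hamiltonian

Let $a,a^\dagger$ and $\mathcal N$ be the field and number operators on the Fock space over $\psi^\perp$. Let $a_0^\dagger$ create an atom in $\psi$. For a Fock vector $\chi$, denote by $\Pi_k\chi$ the $k$-atom component of $e^{\sqrt n a_0^\dagger}\chi$, and put $J=\sqrt{n!}\,n^{-n/2}\Pi_n$.

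The map $J$ attaches $n-m$ condensate atoms to the $m$-excitation component and multiplies it by $[n!/((n-m)!\,n^m)]^{1/2}$. It annihilates components with $m>n$. Hence $\|J\|\le1$.

We have $a_0\Pi_k=\sqrt n\,\Pi_{k-1}$ and $a_0^\dagger\Pi_{k-1}=\Pi_k(k-\mathcal N)/\sqrt n$. Moving the normal-ordered Hamiltonian through $J$ thus amounts to the exact substitutions

$$
\epsilon\hat\Psi\to\psi+\epsilon a,\qquad
\epsilon\hat\Psi^\dagger\to\epsilon^2(k-\mathcal N)\psi+\epsilon a^\dagger,\qquad k=n\text{ or }n-1,\tag{7}
$$

for the host field $\hat\Psi$. The term of order $\epsilon^{-1}$ vanishes because $L_-\psi=0$.

Let $S_0=\frac12a^\dagger Ka^\dagger$. For a polynomial $F$ in $a^\dagger$, whose kernels may depend on the $y_\alpha$, define

$$
\mathcal JF=\frac{Je^{S_0}F|0\rangle}{\|Je^{S_0}|0\rangle\|},\qquad \Theta=\mathcal J1 .
$$

The denominator is at least one. The state $\Theta$ is the number-conserving Bogoliubov vacuum of the molecule.

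Conjugation by $e^{S_0}$ replaces $a$ by $a+Ka^\dagger$, and Eq. (4) removes pair creation at leading order. After subtracting an $O(n)$ constant from $H$, we obtain $H\mathcal J=\mathcal J\hat H$. Here $\hat H=\sum_{l\ge0}\epsilon^l\hat H_l$ is a finite sum, and

$$
\hat H_0=a^\dagger Da+\tfrac12aBa+\mathsf h,\qquad
\mathsf h=\sum_\alpha h_\alpha,\qquad h_\alpha=-\tfrac12\partial_{y_\alpha}^2-\gamma_\alpha\psi(y_\alpha)^2 .\tag{8}
$$

Let $\mathcal P^\pm$ be the polynomials with kernels in $\mathcal D^\pm$. We need three properties.

**(P1) Regularity.** Each $\hat H_l$ maps $\mathcal P^+$ to $\mathcal P^-$. Indeed, restriction to a hyperplane maps $H^1$ to $L^2$, and multiplication by a delta function in a new variable maps $L^2$ to $H^{-1}$. These operations cover the contact terms before conjugation. The conjugation by $e^{S_0}$ is a finite sum of commutators with $S_0$, and multiplication by $S_0$ preserves both spaces.

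**(P2) Counting.** By Eq. (7), the host part of $\hat H_l$ contains at most $l+2$ field operators. The part involving impurities contains at most $l$. Their number has the parity of $l$.

**(P3) Norms.** Put $\|\Xi\|_*^2=\|\nabla\Xi\|^2+n\|\Xi\|^2$. For $F\in\mathcal P^+$ and $\rho\in\mathcal P^-$,

$$
\|\mathcal JF\|\le C_F,\qquad \|\mathcal JF\|_*\le C_F\sqrt n,\qquad
|\langle\Xi,\mathcal J\rho\rangle|\le C_\rho\|\Xi\|_* .\tag{9}
$$

To see this, note that $\|z^{\mathcal N}e^{S_0}|0\rangle\|^2=\det(1-z^4K^2)^{-1/2}$ is finite for some $z>1$. The $m$-excitation components of $e^{S_0}|0\rangle$ thus decay geometrically, while multiplication by a polynomial costs only a power of $m$. A derivative acts on $F$ or on one factor $K\in H^1$.

The contraction $J$ intertwines the kinetic energy of the atoms orthogonal to $\psi$. This energy and the full host kinetic energy bound each other up to a factor of two and a term $Cn$. The Cauchy–Schwarz inequality, applied sector by sector, now gives Eq. (9).

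## III. BOUND STATES OF THE IMPURITIES AND THEIR COUPLING

Suppose that each $h_\alpha$ has at least two bound states. Let $\phi_{\alpha0}$ and $\phi_{\alpha1}$ be the lowest two, which are even and odd respectively, both chosen positive for $y>0$. Their energies are $\mu_{\alpha0}$ and $\mu_{\alpha1}=\mu_{\alpha0}+\Delta_\alpha$. For $\mathbf j\in\{0,1\}^p$ put
$$\phi_{\mathbf j}=\prod_\alpha\phi_{\alpha j_\alpha},\qquad e_{\mathbf j}=\sum_\alpha\mu_{\alpha j_\alpha}.$$
These states span the register. For an integer $r\ge4$, the non-resonance condition is the following.

**(R$_r$)**

- (a) Each $e_{\mathbf j}$ is a simple isolated eigenvalue of $\mathsf h$.
- (b) $e_{\mathbf j}-\sigma_1-\dots-\sigma_m\notin\operatorname{spec}\mathsf h$ for all $\sigma_i\in\Sigma$ and $1\le m\le r$.
- (c) $\mu_{\beta j}\pm\Delta_\alpha\notin\operatorname{spec}h_\beta$, except for the transition $0\leftrightarrow1$ with $\beta=\alpha$.

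In particular, (b) says that no sum of between one and $r$ elements of $\Sigma$ vanishes.

Below, "$O(\epsilon^k)$ in $\mathcal P^\pm$" means $\epsilon^k$ times a polynomial in $\epsilon$ with coefficients in $\mathcal P^\pm$.

**Lemma 3.** Under (S) and (R$_r$) there are $F_{\mathbf j}=\phi_{\mathbf j}+O(\epsilon)$ in $\mathcal P^+$ and real energies $E_{\mathbf j}$ such that

$$
(\hat H-E_{\mathbf j})F_{\mathbf j}=O(\epsilon^{r-1})\quad\text{in }\mathcal P^- .\tag{10}
$$

The energies satisfy

$$
E_{\mathbf j}=E_{\mathbf 0}+\sum_\alpha\Big(\Delta_\alpha+\frac{\lambda_\alpha}{n}\Big)j_\alpha+\frac1n\sum_{\alpha<\beta}\zeta_{\alpha\beta}\,j_\alpha j_\beta+O(n^{-2}),\tag{11}
$$

with constants $\lambda_\alpha$ and, for $\eta_\alpha=\phi_{\alpha1}^2-\phi_{\alpha0}^2$,

$$
\zeta_{\alpha\beta}=-2\gamma_\alpha\gamma_\beta\,\big\langle Q\psi\eta_\alpha,\;L_+^{-1}Q\psi\eta_\beta\big\rangle-\gamma_{\alpha\beta}\int\eta_\alpha\eta_\beta\,dy .\tag{12}
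$$

*Proof.* **Linear problem.** The operator $\hat H_0$ is triangular in the degree. Its diagonal block in degree $m$ is $D_1+\dots+D_m+\mathsf h$, and $aBa$ lowers the degree by two.

Given $\rho\in\mathcal P^-$ of degree at most $r$, we can solve
$$(\hat H_0-e_{\mathbf j})G=\rho+E\phi_{\mathbf j}$$
for $G\in\mathcal P^+$ by descending in degree. Condition (b) and Lemmas 1 and 2 handle the positive degrees. In degree zero, condition (a) fixes the number $E$, and Lemma 1 applies to $\mathsf h-e_{\mathbf j}+|\phi_{\mathbf j}\rangle\langle\phi_{\mathbf j}|$. The same procedure works for the host alone.

**Dressing the host.** For $l=1,\dots,r-2$, conjugate successively by $\exp(\epsilon^lS_l)$, as a formal series in $\epsilon$. Here $S_l$ is a host polynomial of degree at most $l+2$. This replaces $a$ by $a+\epsilon^l[a,S_l]$, so it preserves the counting in (P2). It also preserves (P1).

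The conjugation changes the action of the order-$l$ host term on $1$ by $(\hat H_0-\mathsf h)S_l$. We choose $S_l$ so that this action becomes a number.

Call the resulting coefficients $\check H_l$. For $l\le r-2$, every nonconstant normal-ordered host term now contains an annihilation operator. Together with (P2), this shows that $\check H_l$ raises the degree by at most $l$.

**Dressing the impurities.** Starting from $G_0=\phi_{\mathbf j}$, solve

$$
(\hat H_0-e_{\mathbf j})G_l=\sum_{k=1}^l\big(E^{(k)}-\check H_k\big)G_{l-k},\qquad 1\le l\le r-2 .\tag{13}
$$

Inductively, $G_l$ has degree at most $l$. Let $F_{\mathbf j}$ be the Taylor polynomial of order $r-2$ of $\exp(\sum\epsilon^lS_l)\sum\epsilon^lG_l$, and put $E_{\mathbf j}=e_{\mathbf j}+\sum\epsilon^kE^{(k)}$. This proves Eq. (10). All operators are real, so $E_{\mathbf j}$ is real. By (P2), $S_l$ and $G_l$ can be taken to contain only degrees of the parity of $l$, so the odd $E^{(k)}$ vanish.

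**The coupling.** The impurity terms at first order are
$$V_\alpha=a(b_\alpha)+a^\dagger\big((1+K)b_\alpha\big),\qquad
b_\alpha(x)=Q\big[-\gamma_\alpha\psi(x)\delta(x-y_\alpha)+\Omega^2y_\alpha x\psi(x)\big].$$
Thus $G_1=\sum_\alpha G_{1\alpha}$, where $G_{1\alpha}$ leaves all impurities except $\alpha$ unchanged.

Terms of Eq. (13) at $l=2$ that involve at most one impurity contribute to $E^{(2)}$ an affine function of the bits. The remaining source for the pair $\alpha,\beta$ is
$$V_\alpha G_{1\beta}+V_\beta G_{1\alpha}+\big[-\gamma_{\alpha\beta}\delta(y_\alpha-y_\beta)+\Omega^2y_\alpha y_\beta\big]\phi_{\mathbf j}.$$

Project the impurity variables onto $\phi_{\mathbf j}$. The explicit $\Omega$ terms vanish by parity, and $b_\alpha$ becomes $\bar b_\alpha=-\gamma_\alpha Q\psi\phi_{\alpha j_\alpha}^2$. By Eq. (6), $G_{1\alpha}$ becomes $a^\dagger(\chi_\alpha)$, where
$$\chi_\alpha=-D^{-1}(1+K)\bar b_\alpha=-(1-K)L_+^{-1}\bar b_\alpha .$$

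The projected degree-two equation is solved by $a^\dagger(\chi_\alpha)a^\dagger(\chi_\beta)$. The degree-zero equation then gives the induced energy
$$\langle\bar b_\alpha,\chi_\beta\rangle+\langle\bar b_\beta,\chi_\alpha\rangle+\langle\chi_\alpha,B\chi_\beta\rangle=-2\langle\bar b_\alpha,L_+^{-1}\bar b_\beta\rangle .$$
Here we used $(1-K)B(1-K)=-(KL_++L_+K)$, which follows from Eq. (4).

Add the direct interaction and substitute $\phi_{\alpha j_\alpha}^2=\phi_{\alpha0}^2+j_\alpha\eta_\alpha$. The coefficient of $j_\alpha j_\beta$ is Eq. (12). ∎

The functions $\psi\eta_\alpha$ are odd. On odd functions $L_+$ equals $\tilde L_+$, so it is positive there, and it does not depend on $\Omega$. Also $Q\psi\eta_\alpha\ne0$, because $\eta_\alpha$ is negative at the origin and vanishes at infinity. Therefore

$$
\zeta_{\alpha\beta}<0\quad\text{if }\gamma_{\alpha\beta}\ge0\text{ and }\gamma_\alpha,\gamma_\beta\text{ are sufficiently close}.\tag{14}
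$$

The molecule thus couples the qubits even when they have no direct interaction.

## IV. DYNAMICS OF THE IMPURITIES

Let $\Psi(t)$ evolve under $H-f(t)Y$, with $f$ piecewise smooth and $|f|\le2\epsilon$. The initial state is $\Theta\otimes\phi$, where $\phi=\sum c_{\mathbf j}\phi_{\mathbf j}$ is any normalized register state. The gauge transformation $\exp(iY\int f\,dt)$ gives a Hamiltonian with a fixed form domain, so the evolution is well defined [19].

The residual in Eq. (10) contains delta functions and is not square integrable. The next lemma shows that this costs no accuracy.

**Lemma 4.** On $[t_1,t_2]\subset[0,\epsilon^{-r}]$, let $F(t)$ be a finite combination, with bounded coefficients, of fixed elements of $\mathcal P^+$. Suppose that
$$(i\partial_t-\hat H+fY)F=\epsilon^k\sum_j\beta_j(t)\rho_j,$$
where the sum is finite, the $\rho_j\in\mathcal P^-$ are fixed, $|\beta_j|+|\dot\beta_j|\le C$, and $k\le r$. Then

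$$
\|\Psi-\mathcal JF\|(t_2)\le\|\Psi-\mathcal JF\|(t_1)+C(1+t_2-t_1)\,\epsilon^k .\tag{15}
$$

*Proof.* Every diagonal block of $\hat H_0$ has real spectrum. Hence $\hat H_0+i$ has an inverse from $\mathcal P^-$ to $\mathcal P^+$ in all degrees. A finite Neumann series gives $G_j$ with
$$(\hat H+i)G_j=\rho_j+O(\epsilon^{4r})\quad\text{in }\mathcal P^-.$$

Put $G=\epsilon^k\sum\beta_jG_j$. The residual of $F+G$ is $(i\partial_t+i+fY)G$, which has size $\epsilon^k$ in $\mathcal P^+$, plus a term of size $\epsilon^{4r}$ in $\mathcal P^-$.

In one dimension, a delta interaction is bounded by an arbitrarily small multiple of the kinetic energy plus a constant. Therefore $\langle\Xi,(H+Cn)\Xi\rangle\ge c\|\Xi\|_*^2$. Initially $\langle H\rangle\le Cn$, and
$$\frac{d}{dt}\langle H\rangle=f\sum_\alpha\langle-i\partial_{y_\alpha}\rangle .$$
It follows that $\|\Psi(t)\|_*\le C(\sqrt n+\epsilon t)\le C\epsilon^{-r}$.

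For $\delta(t)=\|\Psi-\mathcal J(F+G)\|$, self-adjointness and Eq. (9) now give
$$\frac{d}{dt}\delta^2\le C\epsilon^k\delta+C\epsilon^{3r}.$$
Integrating, and using $t_2\le\epsilon^{-r}$ and $\|\mathcal JG\|\le C\epsilon^k$, proves Eq. (15). ∎

We next pass to the coordinates (2). That transformation is a product of two shears, generated by $X\sum_\alpha(-i\partial_{y_\alpha})$ and $YP/(n+p)$, where $P$ is the host momentum.

Since $\psi$ has zero mean position and momentum, Eq. (7) gives $\|X\Theta\|\le C\epsilon$ and $\|P\Theta\|\le C/\epsilon$. Each shear therefore changes $\Theta\otimes\phi$ by $O(\epsilon)$. For every normalized register state $\phi$, we conclude that

$$
1-\langle\phi|\varrho|\phi\rangle\le\big(\|\Psi-\Theta\otimes\phi\|+C\epsilon\big)^2 .\tag{16}
$$

**Theorem 1 (storage).** Assume (S) and (R$_r$), and let $f=0$. Put $\phi(t)=\sum c_{\mathbf j}e^{-iE_{\mathbf j}t}\phi_{\mathbf j}$. Then, for all $t\ge0$,

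$$
1-\langle\phi(t)|\varrho(t)|\phi(t)\rangle\le C\left(\frac1n+\frac{t^2}{n^{r-1}}\right).\tag{17}
$$

*Proof.* Apply Lemma 4 with $k=r-1$ to $F=\sum c_{\mathbf j}e^{-iE_{\mathbf j}t}F_{\mathbf j}$. Then use $\|\mathcal JF-\Theta\otimes\phi(t)\|\le C\epsilon$ and Eq. (16). For $t>\epsilon^{-r}$ the bound is trivial. ∎

For one impurity prepared in $(\phi_0-\phi_1)/\sqrt2$, the population imbalance between the two sides of the molecule is therefore

$$
z(t)=z_0\cos[(E_1-E_0)t]+O\big(n^{-1/2}+t\,n^{-(r-1)/2}\big),\qquad z_0=2\int_0^\infty\phi_0\phi_1\,dy .
$$

This is the oscillation of Ref. [3], with its frequency shifted by $O(1/n)$. It now holds in the many-body system, with purity $1-O(1/n)$, up to $t=n^{(r-2)/2}$.

For two impurities prepared in this way, and $\zeta_{12}\ne0$, Eqs. (11) and (17) give a maximally entangled state at $t=\pi n/|\zeta_{12}|$, with infidelity $O(1/n)$.

## V. CONTROLLING THE QUBITS

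With $Z_\alpha=1-2j_\alpha$, Eq. (11) becomes

$$
E_{\mathbf j}=E_*+\boldsymbol\nu\cdot\mathbf j+\frac1{4n}\sum_{\alpha<\beta}\zeta_{\alpha\beta}Z_\alpha Z_\beta+O(n^{-2}),\qquad \nu_\alpha=\Delta_\alpha+O(1/n).\tag{18}
$$

We define gates in the rotating frame that removes $E_*+\boldsymbol\nu\cdot\mathbf j$.

**Theorem 2 (universal gates).** Assume (S), (R$_4$), and $\zeta_{\alpha\beta}\ne0$ for every pair. For any circuit $U$ of $s\ge1$ one-qubit and controlled-$Z$ gates, there is a force $f(t)$ such that the final state satisfies

$$
1-\langle U\phi|\varrho|U\phi\rangle\le\frac{Cs^2}{n}\tag{19}
$$

for every initial register state $\phi$. Each one-qubit gate takes time $O(\sqrt n)$, and each controlled-$Z$ gate takes time $O(n)$.

*Proof.* We may assume $s\le\sqrt n$. The total time is then below $\epsilon^{-4}$, as Lemma 4 requires.

**One-qubit gates.** To address impurity $\alpha$, take $f=2\epsilon\cos\vartheta$ with $\vartheta=\nu_\alpha t+\theta$. Put $d_\alpha=\langle\phi_{\alpha0},y\phi_{\alpha1}\rangle>0$, and let $\sigma_\alpha^\pm$ raise and lower bit $\alpha$. Condition (c) and Lemma 1 provide functions $\kappa_{\mathbf j}^\pm\in\mathcal D^+$ with

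$$
(\mathsf h-e_{\mathbf j}\mp\Delta_\alpha)\kappa_{\mathbf j}^\pm=Y\phi_{\mathbf j}-d_\alpha\sigma_\alpha^\pm\phi_{\mathbf j}.
$$

Each term $y_\beta$ of $Y$ is solved separately, changing one factor of $\phi_{\mathbf j}$. The subtraction removes the only resonant component. Now use

$$
F=\sum_{\mathbf j}c_{\mathbf j}(t)\,e^{-i(E_*+\boldsymbol\nu\cdot\mathbf j)t}\Big(F_{\mathbf j}+\epsilon\sum_\pm e^{\mp i\vartheta}\kappa_{\mathbf j}^\pm\Big).
$$

All terms of order $\epsilon$ in $(i\partial_t-\hat H+fY)F$ cancel if

$$
i\dot c=-\epsilon d_\alpha\big(e^{-i\theta}\sigma_\alpha^++e^{i\theta}\sigma_\alpha^-\big)c .\tag{20}
$$

The remainder, including the Ising term of Eq. (18), satisfies Lemma 4 with $k=2$.

Equation (20) rotates qubit $\alpha$ about an arbitrary equatorial axis at rate $2\epsilon d_\alpha$. A pulse lasts at most $\pi/(\epsilon d_\alpha)$, so its error in norm is $O(\epsilon)$. Replacing $\mathcal JF$ by $\Theta$ times the register state at either end costs another $O(\epsilon)$. Three such rotations produce any one-qubit gate, including the Hadamard gate.

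**Two-qubit gates.** To couple $\alpha$ and $\beta$, wait for a total time $\tau=\pi n/|\zeta_{\alpha\beta}|$, divided into $\ell=2^{\lceil\log_2p\rceil}$ equal intervals. Assign the same row of an $\ell\times\ell$ Hadamard matrix to $\alpha$ and $\beta$, and distinct other rows to the remaining qubits. Flip a qubit before and after every interval in which its row has entry $-1$.

Orthogonality of the rows cancels every Ising term except the chosen one [18]. The result is $\exp(\pm i\pi Z_\alpha Z_\beta/4)$, which equals controlled-$Z$ up to one-qubit gates.

By Lemma 4 with $k=3$, the waiting periods contribute an error $O(\epsilon+\tau\epsilon^3)=O(\epsilon)$. The last term of Eq. (18) contributes $O(\epsilon^2)$. The number of pulses does not depend on $n$, and each contributes $O(\epsilon)$.

Errors in norm add along the circuit, giving $Cs\epsilon$ in total. Equation (16) then proves Eq. (19). ∎

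No spatial addressing is needed. A force $-f$ on every host atom gives the same internal Hamiltonian as a force $f$ on every impurity. An oscillating magnetic gradient that acts only on the dipolar host is therefore sufficient.

## VI. ADMISSIBLE PARAMETERS AND EXPERIMENTAL PROSPECTS

It remains to show that the hypotheses can be met. Choose the unit of length so that $g=\sqrt{2\pi}\,w^3$. Then
$$W=-w^2+W_w-q\delta,\qquad W_w(x)=w^2\big(1-e^{-x^2/2w^2}\big).$$
The constant $-w^2$ only shifts $\mu$. As $w\to\infty$, $W_w$ tends to $x^2/2$, which is the strongly nonlocal limit of Snyder and Mitchell [20].

**Theorem 3.** Fix $p\ge1$ and $r\ge4$. For every sufficiently small $q>0$ there is a nonempty open set of $(\gamma_1,\dots,\gamma_p)$ with the following property. At each of its points and for all sufficiently large $w$, a molecule exists that satisfies (S) and (R$_r$). Moreover, $\zeta_{\alpha\beta}<0$ whenever $\gamma_{\alpha\beta}\ge0$.

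*Proof.* **The host at $w=\infty$.** The profile equation becomes
$$-\tfrac12\psi''+\tfrac12x^2\psi-q\psi^3=\mu'\psi .$$
Let $\Phi_k$ be the oscillator eigenfunctions. The implicit function theorem gives a unique normalized odd solution $\psi_q$ near $\Phi_1$, smooth in $q$.

At $q=0$ we have $B=(\Omega^2-1)|x\psi\rangle\langle x\psi|$. For $\Omega=1$, both $L_\pm$ have eigenvalues $-1,1,2,\dots$ on $\psi^\perp$. The invertibility and index requirements of (S) therefore hold for every $\Omega>0$.

Temporarily take $\Omega=1/2$, so that all eigenvalues of $L_-L_+$ are simple. Apart from the auxiliary mode, the solutions of $L_+u=\sigma v$ and $L_-v=\sigma u$ with $\langle u,v\rangle=1$ are

$$
\begin{aligned}
\sigma&=-1: & u&=\sqrt2\,\Phi_0-\Phi_2,\quad v=\sqrt2\,\Phi_0+\Phi_2,\\
\sigma&=m\ge2: & u&=v=\Phi_{m+1}.
\end{aligned}
$$

These $u$ are orthogonal to $\psi$ and $x\psi$, so variations of the rank-one terms do not contribute at first order. With $I_k=\int\Phi_1^2\Phi_k^2\,dx$, the first-order shift is

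$$
\delta\sigma=\frac q2\int\big[(I_1-3\Phi_1^2)u^2+(I_1-\Phi_1^2)v^2\big]dx .
$$

The Fourier transform of $\Phi_k^2$ is $L_k(\kappa^2/2)e^{-\kappa^2/4}$, with $L_k$ a Laguerre polynomial. Parseval's identity then gives
$$\sqrt{2\pi}\,I_k=4^{-k}\binom{2k}{k}\frac{4k-1}{4k-2}.$$
For the negative mode, $\sqrt{2\pi}\int\Phi_1^2u^2=15/16$ and $\sqrt{2\pi}\int\Phi_1^2v^2=31/16$. With $\tilde q=q/\sqrt{2\pi}$, we obtain

$$
\omega=1+\frac{\tilde q}{8}+O(q^2),\qquad \omega_m=m+c_m\tilde q+O(q^2),\qquad c_m=\frac34-2\sqrt{2\pi}\,I_{m+1}.\tag{21}
$$

The values $c_2,\dots,c_5$ are $1/16$, $21/128$, $59/256$ and $285/1024$, and every $c_m$ is below $3/4$. Hence

$$
c_m<m/8\qquad\text{for all }m\ge2 .\tag{22}
$$

Consider a sum $\sum_i\omega_{m_i}-k\omega$ with between one and $r$ terms. For small $q$ it can approach zero only if $\sum_i m_i=k$. In that case its first-order coefficient is $\sum_i(c_{m_i}-m_i/8)$, which is negative by Eq. (22). Only finitely many such sums need to be considered. Thus, for each sufficiently small $q>0$, all the sums have modulus at least some $\delta_r>0$.

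**The impurities.** For small $q$, the function $\psi_q^2$ has exactly two global maxima, and both are nondegenerate. We use the standard semiclassical result for a symmetric double well [21]. As $\gamma\to\infty$, the lowest splitting $\Delta(\gamma)$ tends to zero exponentially in $\sqrt\gamma$, while the gap from the second level to the third grows as $\sqrt\gamma$.

Choose $\gamma_*$ so that $p\Delta<\delta_r$ and that gap exceeds $r\omega+(p+1)\Delta$. The function $\Delta(\gamma)$ is analytic and nonconstant. We can therefore choose the $\gamma_\alpha$ arbitrarily close to $\gamma_*$ with all $2^p$ subset sums of the $\Delta_\alpha$ distinct.

The register levels now form a cluster narrower than $\delta_r$, lying more than $r\omega$ below the rest of $\operatorname{spec}\mathsf h$. This gives (a) and (b). The distinct splittings and the large gap give (c), and Eq. (14) gives the sign of $\zeta_{\alpha\beta}$. All these conditions are open in the $\gamma_\alpha$.

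**Finite $w$.** Let $\mathcal C$ be the convex set of continuous even densities of unit mass with $0\le\rho\le e^{3-|x|}$. For $\rho\in\mathcal C$, consider
$$-\tfrac12\partial_x^2+W_w*\rho-\tfrac12\int y^2\rho(y)\,dy-q\rho .$$
At $q=0$ its potential tends locally uniformly to $x^2/2$, uniformly over $\mathcal C$. Evenness of $\rho$ also gives $W_w*\rho\ge W_w/2$. Functions of bounded energy thus have uniformly small tails as $w\to\infty$, and the resolvents converge in norm. The term $q\rho$ is a bounded perturbation.

For small $q$ and large $w$, the lowest odd eigenfunction is consequently uniformly close to $\Phi_1$, and is bounded by one. Its eigenvalue is below $2$, while the potential exceeds $3$ for $|x|\ge3$. The comparison principle bounds it there by $e^{-\sqrt2(|x|-3)}$.

Its square therefore belongs to $\mathcal C$. The resulting map of $\mathcal C$ is continuous because the eigenvalue is simple, and compact by the $H^1$ and decay bounds. Schauder's theorem gives a fixed point, which is a molecule $\psi_w$.

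Every limit of $\psi_w$ as $w\to\infty$ solves the limiting equation and lies near $\Phi_1$. Hence $\psi_w\to\psi_q$, with a common exponential bound. Dominated convergence gives norm convergence of $B$. Thus $L_\pm^{-1}$, extended by a constant on $\psi$, converge in norm to compact operators.

It follows that the indices of $L_\pm$ persist and that each finite set of simple modes converges. These modes remain real and keep their parity and energy sign. The impurity levels and the integrals in Eq. (12) converge too, while the continuum edge $|\mu|=w^2+O(1)$ tends to infinity.

All the strict conditions above therefore survive for large $w$. Resetting $\Omega=|\mu|$ moves the auxiliary mode into the continuum and completes the proof. ∎

The results have limitations that matter for an experiment.

- They are asymptotic in $n$ at fixed $p$ and fixed couplings. We have not evaluated the constants $C$.
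- The host starts in its Bogoliubov vacuum with a definite atom number. Thermal excitation, atom loss and transverse motion are not included.
- Theorem 3 covers the strongly nonlocal regime. Elsewhere, including at the values simulated in Ref. [3], (S) and (R$_r$) are one-body spectral conditions that still need to be checked.
- At fixed couplings $r$ cannot be arbitrarily large, since enough negative-energy quanta can eventually supply the energy to eject an atom.
- The entangling gate is slow. For the values $\omega_\perp=2\pi\times60$ Hz and $n=2.5\times10^3$ quoted in Ref. [3], its time scale $n/\omega_\perp$ is about seven seconds, before the factor $\pi/|\zeta_{\alpha\beta}|$.

## VII. CONCLUSIONS

Impurities in a dipolar two-soliton molecule form a universal quantum register in the full one-dimensional many-body theory. For suitable parameters, the oscillations found in Ref. [3] survive back-action and quantum fluctuations for any prescribed power of the atom number. The back-action itself supplies the entangling interaction, Eq. (12), and one uniform force implements a universal gate set with infidelity $O(1/n)$ per gate. Finite temperature, atom loss and registers that grow with $n$ remain open problems.
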